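\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{innerassumption}{Assumption}
\newenvironment{namedassumption}[1]
 {\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathbb{E}_{+}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Dp}{\mathcal{D}_+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\glob}{\texttt{glob}}

\title{Difference-in-Differences with a Continuous Treatment:\\
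Sharp Identification between Parallel Trends\\ and Strong Parallel Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent With a continuous treatment, parallel trends leaves causal responses confounded with selection on gains. This paper derives the sharp identified set for the entire dose-response curve under a class of restrictions that runs from unrestricted selection to homogeneous effects. The class includes monotone, bounded, and proportional selection, and the dose distribution is arbitrary. Although these restrictions tie dose groups to each other, the identified set for the average curve equals the average of the groups' separate identified sets. Under monotone response it is described by explicit inequalities in two doses. Under monotone or Lipschitz response we obtain sharp formulas for every nonnegatively weighted average of causal responses, including the one associated with two-way fixed effects.
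\end{abstract}

\section{Introduction}

In many difference-in-differences (DiD) studies, treated units receive different amounts of a treatment, and the main question is what would happen if they received more or less of it. \citet{cgbs}, henceforth CGBS, show that parallel trends does not answer this question. It identifies the effect of each dose on the units that received that dose. By their central result, Theorem 3.2, a comparison of two such effects is the sum of a causal response and a selection bias term. Strong parallel trends restores a causal interpretation (their Theorem 3.3), but it rules out selection into the dose.

Most applications lie between these cases. A researcher may know the direction of selection, or believe that similar dose groups have similar effects, or that no group gains more than twice as much as another. Economic theory may add that the response is monotone. Section 5.1 of CGBS raises the question of what intermediate assumptions identify and treats three examples. Bounds are available for local causal responses, for the effect of one dose, and for the contrast between two doses. However, the global summaries that CGBS recommend depend on the dose-response curve at all doses at once, and bounds that are sharp one at a time need not be attainable together.

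In this paper, we (a) characterize the identified set for the whole dose-response curve under every restriction on selection that permits homogeneous effects and is preserved by pointwise suprema and infima, (b) give explicit sharp bounds on weighted averages of causal responses, and (c) solve the same problem under selection on marginal gains, a leading restriction outside this class.

The main result is a reduction. A restriction on selection lets each dose group learn from the others, which confines its response curve between two envelopes. We show that once these envelopes have been computed, the restriction can be discarded. Pick any curve of the permitted shape between the envelopes, separately for each group. These curves will typically violate the restriction on selection. Nevertheless, another collection of curves satisfies it and has exactly the same average at every dose. A problem in two dimensions, dose and dose group, thus becomes a family of problems in one.

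Two consequences concern two-way fixed effects (TWFE) regressions. First, knowing that higher dose groups have larger treatment effects does not sign the bias of TWFE as an average of global causal responses, whereas knowing that they have larger \emph{marginal} effects does. Second, under monotone response, no restriction in our class point identifies that average unless it point identifies the effect of almost every observed dose on almost every dose group.

\medskip
\noindent\textbf{Related Literature:} The closest paper is \citet{zhang}. For cross-sectional data with Lipschitz response and Lipschitz selection, he constructs the envelopes and obtains sharp bounds on one mean potential outcome and on the contrast between two, improving on \citet{kim}. For a scalar dose, these correspond to the cases $k=1$ and $k=2$ of \eqref{eq:support} below. Our envelopes extend his, and those of \citet{manski} and \citet{mp}, in a routine way. Our contribution is the joint identified set across all doses and its consequences. \citet{ou} bound means and two-dose contrasts under concave response, which our reduction does not cover. In the DiD setting, \citet{yu} bounds the local selection term of CGBS and integrates it against the regression weights of \citet{yitzhaki}. This bounds averages of local responses rather than of population responses. A separate literature restricts the assignment density instead of treatment effects; see \citet{dalal}.

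The proofs use several classical ideas: projection onto the functions measurable with respect to a $\sigma$-lattice \citep{brunk}, the extension formula of \citet{mcshane}, earliest-deadline scheduling \citep{horn}, and the greedy principle of \citet{edmonds}. \citet{gui} use isotonic projection to remove a monotonicity constraint from a robust optimization problem. Once our reduction is established, the form of the resulting inequalities is familiar from random set theory \citep{artstein,bmm}.

\section{Motivating Partial Identification from an Empirical Perspective}

CGBS reanalyze the study of a Medicare reform by \citet{af}. The dose is a hospital's Medicare share, and the outcome measures its capital-labor ratio. A two-factor production model predicts that every hospital's response increases with the dose. Yet the estimated effect of each dose on its own recipients peaks at a share of $0.41$ and then falls, over a range containing 71 percent of treated hospitals. Under strong parallel trends the estimated average causal response is $-0.08$, while the TWFE coefficient is $1.14$.

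Taking the point estimates at face value, a researcher who keeps the production model must allow some selection on gains. She would then like to know which dose-response curves, and which average causal responses, are compatible with a given amount of it. We answer this identification question. We do not re-estimate the application.

\section{Baseline Case: Two Periods and Restricted Selection}

We work in the two-period design of CGBS and write $\Delta Y=Y_2-Y_1$.

\begin{assumption}[Design]\label{a:design}
No unit is treated in period 1, and $Y_1$ is unaffected by the later dose. The period-2 dose $D$ takes values in $\{0\}\cup\Dp$, where $\Dp\subseteq(0,\bar d]$ is Borel and $0<\P(D=0)<1$. Integrable potential outcomes $Y_2(a)$ are defined for $a\in[0,\bar d]$, and $Y_2=Y_2(D)$.
\end{assumption}

\begin{namedassumption}{PT}[Parallel Trends]\label{a:pt}
$\E[Y_2(0)-Y_1|D=d]=\E[Y_2(0)-Y_1|D=0]$ for all $d\in\Dp$.
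\end{namedassumption}

As in CGBS, conditional distributions given $D=d$ are taken to be specified for every $d$, with finite means. Let $F$ be the distribution of $D$ given $D>0$, let $\bar F=1-F$, and let $\Ep$ denote expectation under $F$. The distribution may be discrete, continuous, or mixed. Measurability in $d$ refers to the completion of $F$.

\subsection{Parameters of Interest}

We use $a$ for a counterfactual dose and $d$ for a dose group, and abbreviate
\[
\tau(a,d)=ATT(a|d)=\E[Y_2(a)-Y_2(0)|D=d],\qquad R(a)=ATT(a)=\Ep[\tau(a,D)].
\]
The global causal response is $ACRT(a)=R'(a)$. The local causal response $ACRT(d|d)$ is the right derivative of $\tau(\cdot,d)$ at $d$. When $R$ is absolutely continuous, we consider summaries
\begin{equation}
\theta_w=\int_0^{\bar d}w(a)\,ACRT(a)\,da .
\end{equation}
The weight $w=\bar F$ gives $ATT^{\glob}=\Ep[ATT(D)]$. The density of $F$ gives $ACRT^{\glob}=\Ep[ACRT(D)]$, and a step function gives its analog for a discrete dose. Finally,
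\[
w^{twfe}(a)=\E\big[(D-\E[D])\one\{D\ge a\}\big]\big/\Var(D)
\]
gives the parameter that the TWFE coefficient $\beta^{twfe}$ equals under strong parallel trends (CGBS, Theorem 3.4).

\subsection{Identification with Restricted Selection}

Let $m(d)=\E[\Delta Y|D=d]-\E[\Delta Y|D=0]$. Assumption \ref{a:pt} gives
\begin{equation}\label{eq:data}
\tau(0,d)=0\quad\text{and}\quad\tau(d,d)=m(d)\qquad\text{for all }d\in\Dp
\end{equation}
(CGBS, Theorem 3.1). It gives nothing more. Indeed, take any $\tau$ that is measurable in $d$ and satisfies \eqref{eq:data}. Set $Y_2(a)=Y_2+\tau(a,D)-m(D)$ for treated units and $Y_2(a)=Y_2$ for the others. These potential outcomes reproduce the data, satisfy Assumption \ref{a:pt}, and generate $\tau$.

\subsubsection{Restrictions on selection and response}

The first restriction concerns how the effect of a given dose varies across groups.

\begin{namedassumption}{S}[Selection]\label{a:s}
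For every $a$, $\tau(a,\cdot)\in\cS$. Here $\cS$ is a known set of bounded functions on $\Dp$ that contains the constants, as well as the pointwise supremum and infimum of each of its nonempty, uniformly bounded subsets.
\end{namedassumption}

Any system of inequalities $f(d)\le\Phi_{td}(f(t))$ defines such a set, provided that each $\Phi_{td}$ is continuous and nondecreasing with $\Phi_{td}(y)\ge y$. Table \ref{tab:s} lists examples. Intersections of such sets also qualify, and $\cS$ need not be convex.

\begin{table}[ht]
\centering\small
\caption{Restrictions on Selection}\label{tab:s}
\begin{tabular}{lll}
\toprule
Selection & Condition on $f=\tau(a,\cdot)$ & $\cS$ invariant under\\
\midrule
Unrestricted & none & shifts, scaling\\
Monotone & $f$ nondecreasing & shifts, scaling\\
Bounded & $\underline s\le (f(d)-f(t))/(d-t)\le\bar s$ for $t<d$ & shifts\\
Proportional & $f(d)\le\max\{\Gamma f(t),f(t)/\Gamma\}$ for all $t,d$ & scaling\\
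Absent within a range & $f$ constant on a given subset of $\Dp$ & shifts, scaling\\
Absent & $f$ constant & shifts, scaling\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textit{Notes:} Here $-\infty\le\underline s\le0\le\bar s\le\infty$ and $\Gamma\ge1$. Monotone selection is the condition in Section 5.1 of CGBS.}
\end{table}

The second restriction concerns the shape of each group's response curve.

\begin{namedassumption}{R}[Response]\label{a:r}
For every $d$, $\tau(\cdot,d)\in\cR$. Here $\cR$ is the set of curves $\phi:[0,\bar d]\to[-M,M]$ with $\phi(b)\le\Psi(\phi(a))$ for all $(a,b,\Psi)$ in a known collection $\cI$, where $M<\infty$ and:
\begin{itemize}
\item[(a)] Each $\Psi$ has the form $\Psi(y)=\gamma y+\rho$, with $\gamma>0$ and $\gamma\cS+\rho=\cS$.
\item[(b)] Either $\cI$ is empty, or there is a nondecreasing $\omega$ with $\omega(0+)=0$ such that $\phi(b)-\phi(a)\ge-\omega(b-a)$ for all $\phi\in\cR$ and $a<b$.
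\end{itemize}
\end{namedassumption}

\emph{Monotone response}, where $\cR$ consists of the nondecreasing curves, uses only $\Psi(y)=y$ and can be paired with any $\cS$. \emph{Bounded slopes}, where all difference quotients lie in a finite interval $[\underline r,\bar r]$ containing zero, can be paired with any shift-invariant $\cS$. So can H\"older conditions. Monotone response with nonincreasing average returns $\phi(a)/a$ can be paired with any scale-invariant $\cS$. If effects are bounded but no bound $M$ is known, one takes the union over $M$ of the sets below.

Call a surface $\tau$ \emph{admissible} if it is measurable in $d$ and satisfies \eqref{eq:data} and Assumptions \ref{a:s} and \ref{a:r}. The identified set for the curve $ATT(\cdot)$ is
\[
\Theta=\big\{\Ep[\tau(\cdot,D)]:\tau\text{ is admissible}\big\}.
\]

Let $\ell(\cdot,d)$ and $u(\cdot,d)$ be the smallest and largest curves in $\cR$ through $(0,0)$ and $(d,m(d))$. Since $\cR$ is closed under suprema and infima, they exist unless no curve in $\cR$ passes through these points, in which case the model is refuted. The \emph{envelopes} are
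\begin{equation}\label{eq:env}
L(a,\cdot)=\text{smallest }f\in\cS\text{ with }f\ge\ell(a,\cdot),\qquad
U(a,\cdot)=\text{largest }f\in\cS\text{ with }f\le u(a,\cdot).
\end{equation}
For example, take bounded selection and bounded slopes. Put $r(x)=\max\{\underline rx,\bar rx\}$ and $s(x)=\max\{\underline sx,\bar sx\}$, with $\infty\cdot0=0$. Then
\begin{equation}\label{eq:explicit}
\begin{aligned}
U(a,d)&=\min\Big\{M,\ \bar ra,\ \inf_{t\in\Dp}\big[m(t)+r(a-t)+s(d-t)\big]\Big\},\\
L(a,d)&=\max\Big\{-M,\ \underline ra,\ \sup_{t\in\Dp}\big[m(t)-r(t-a)-s(t-d)\big]\Big\}.
\end{aligned}
\end{equation}
Setting $\underline r=0$ and $\bar r=\infty$ gives the envelopes under monotone response.

\begin{assumption}[Envelopes]\label{a:env}
The curves $\ell$ and $u$ exist, and $L(a,\cdot)$ and $U(a,\cdot)$ are measurable for each $a$.
\end{assumption}

Measurability is automatic if the dose is discrete or all members of $\cS$ are measurable. It also holds for formulas such as \eqref{eq:explicit}, because a partial infimum of a Borel function is universally measurable.

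\subsubsection{The sharp identified set}

Define $K_d=\{\phi\in\cR:L(\cdot,d)\le\phi\le U(\cdot,d)\}$. The following is our main result. All proofs are in Appendix \ref{app}.

\begin{theorem}\label{thm:main}
In the model given by Assumptions \ref{a:design}, \ref{a:env}, \ref{a:pt}, \ref{a:s}, and \ref{a:r}, an admissible surface exists if and only if $L\le U$. In that case:
\begin{itemize}
\item[(a)] $L$ and $U$ are admissible, and for each $d$ the identified set for the curve $ATT(\cdot|d)$ is $K_d$.
\item[(b)] $\Theta$ is the set of curves $\Ep[\sigma(\cdot,D)]$, where $\sigma$ is measurable in $d$ and $\sigma(\cdot,d)\in K_d$ for almost every $d$, with no restriction across groups. Equivalently, $R\in\Theta$ if and only if
\begin{equation}\label{eq:support}
\sum_{j=1}^kc_jR(a_j)\le\Ep\Big[\max_{\phi\in K_D}\sum_{j=1}^kc_j\phi(a_j)\Big]
\end{equation}
for all $k$, all doses $a_1,\dots,a_k$, and all $c\in\mathbb R^k$. Each of these bounds is attained in $\Theta$.
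\item[(c)] Under monotone response, $R\in\Theta$ if and only if $R(0)=0$ and, for all $0\le a<b\le\bar d$,
\begin{equation}\label{eq:pair}
R(b)\le\Ep[U(b,D)]\qquad\text{and}\qquad R(b)-R(a)\ge\Ep\big[(L(b,D)-U(a,D))^+\big].
\end{equation}
\end{itemize}
\end{theorem}

Part (a) gives the exact range of the selection bias in Theorem 3.2(a) of CGBS: the difference $ATT(l|h)-ATT(l|l)$ can be any number in $[L(l,h)-m(l),\,U(l,h)-m(l)]$ and no other.

Part (b) is the reduction. The joint identified set for the groups' curves is usually much smaller than the product of the sets $K_d$, but both produce the same averages. In particular, $\Theta$ is convex even when $\cS$ is not. At one extreme, with a continuous dose, unrestricted selection, and empty $\cI$, the set $\Theta$ contains every curve bounded by $M$ that vanishes at zero. At the other, when selection is absent, $L(a,\cdot)=U(a,\cdot)=m(a)$ for $a\in\Dp$, and we recover the formula in Theorem 3.3 of CGBS.

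Part (c) says that under monotone response it suffices to check doses in pairs, whatever the restriction on selection. Because the theorem describes the whole curve, any further assumption on $ATT(\cdot)$ alone is handled sharply by intersecting it with $\Theta$. Examples are concavity of $ATT(\cdot)$, a parametric form, and strong parallel trends itself, which under Assumption \ref{a:pt} says that $R=m$ on $\Dp$.

\begin{remark}[Why separate bounds are not enough]
Let $F$ be uniform on $(0,1]$, $m(d)=d$, and $M\ge2$. Assume monotone response and bounded selection with $-\underline s=\bar s\in(0,1)$. For $a>0$, $U(a,d)=a+\bar s|a-d|$ and $L(a,d)=(a-\bar s|a-d|)^+$. The groups $d\in[a,b]$ alone contribute $(1-\bar s)(b-a)^2$ to the lower bound in \eqref{eq:pair}. Hence every curve in $\Theta$ is strictly increasing, although the pointwise bounds on $R$ leave room for flat stretches. The sharp bounds on a short interior increment are of order $(b-a)^2$ from below and of order one from above. Adding them over finer and finer partitions yields only the bounds $0$ and $\infty$.
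\end{remark}

For local responses, part (a) shows that the bounds used by CGBS and \citet{yu} cannot be improved, apart from truncation at the bounds on slopes.

\begin{corollary}\label{cor:local}
Suppose that $L\le U$ in Theorem \ref{thm:main}, with bounded selection and bounded slopes. Let $\Dp$ be an open interval on which $m$ is differentiable and $|m|<M$. Then the identified set for $ACRT(d|d)$ is
\[
\big[\max\{\underline r,\,m'(d)-\bar s\},\ \min\{\bar r,\,m'(d)-\underline s\}\big].
\]
Each endpoint is attained for all $d$ simultaneously.
\end{corollary}

\subsection{What Can Be Learned about Summary Parameters?}

Under monotone response, each group's curve must cross each effect level $y\ge0$ within a known window of doses, if it crosses it at all. The window is
\[
W(d,y)=\big[\inf\{a:U(a,d)>y\},\ \inf\{a:L(a,d)>y\}\big],\qquad\inf\emptyset=\bar d.
\]
Let $\underline w(d,y)$ and $\overline w(d,y)$ be the essential infimum and supremum of $w$ over $W(d,y)$. If the window is a point, let both equal the value of $w$ there.

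\begin{theorem}\label{thm:summary}
Suppose that $L\le U$ in Theorem \ref{thm:main} and that $\Theta$ contains an absolutely continuous curve. Let $w\ge0$ be bounded and Borel. Over the absolutely continuous curves in $\Theta$, the values of $\theta_w$ form an interval, whose endpoints $\underline\theta_w\le\overline\theta_w$ are as follows.
\begin{itemize}
\item[(a)] Under monotone response, with $U(\bar d-,d)$ denoting the left limit,
\[
\underline\theta_w=\Ep\Big[\int_0^{L(\bar d,D)}\underline w(D,y)\,dy\Big],\qquad
\overline\theta_w=\Ep\Big[\int_0^{U(\bar d-,D)}\overline w(D,y)\,dy\Big].
\]
\item[(b)] Under bounded slopes, writing $\underline\kappa(B)=\underline\theta_{\one_B}$ and $\overline\kappa(B)=\overline\theta_{\one_B}$,
\[
\underline\theta_w=\int_0^\infty\underline\kappa(\{w>z\})\,dz,\qquad
\overline\theta_w=\int_0^\infty\overline\kappa(\{w>z\})\,dz.
\]
If $0=a_0<\dots<a_n=\bar d$ and $B=\bigcup_{j\in N}(a_{j-1},a_j]$, then $\overline\kappa(B)=\Ep[\sum_{j\in N}(v_j-v_{j-1})]$, where $v_0=0$ and
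\[
v_j=\begin{cases}\min\{U(a_j,D),\ v_{j-1}+\bar r(a_j-a_{j-1})\},&j\in N,\\
\max\{L(a_j,D),\ v_{j-1}+\underline r(a_j-a_{j-1})\},&j\notin N.\end{cases}
\]
Exchanging the two cases gives $\underline\kappa(B)$. The values at other Borel sets follow by approximation in Lebesgue measure.
\end{itemize}
\end{theorem}

Part (a) places each unit of effect at the least or most heavily weighted dose in its window. Part (b) says that the bounds for all level sets of $w$ can be reached together.

To illustrate, take monotone response and the monotone selection condition of CGBS. Let $\Dp=(0,\bar d]$, let $F$ be continuous and strictly increasing, and let $m$ be absolutely continuous and strictly increasing with $m(0+)=0$. Then $L(a,d)=m(a\wedge d)$ and $U(a,d)=m(a\vee d)$ for $a>0$. The window at level $m(t)$ is $[0,t]$ if $d>t$ and $[t,\bar d]$ otherwise. For continuous $w$,
\begin{equation}\label{eq:mono}
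\underline\theta_w=\int_0^{\bar d}\bar F(t)\Big(\min_{[0,t]}w\Big)m'(t)\,dt,\qquad
\overline\theta_w=\int_0^{\bar d}\Big(\bar F(t)\max_{[0,t]}w+F(t)\max_{[t,\bar d]}w\Big)m'(t)\,dt.
\end{equation}
Unless $w$ is constant, the strong parallel trends estimand $\int wm'$ lies strictly between these bounds. Thus monotone selection, which signs the bias in every local slope, does not sign the bias of $\beta^{twfe}=\int w^{twfe}m'$ for $\theta_{w^{twfe}}$.

One might hope that a single summary is easier to point identify than the whole surface. Within our class, it generally is not.

\begin{corollary}\label{cor:point}
In Theorem \ref{thm:summary}(a), suppose that $w$ is not almost everywhere constant on any open subinterval of an interval $J\subseteq[0,\bar d]$. If $\underline\theta_w=\overline\theta_w$, then $ATT(a|d)$ is point identified for almost every $(a,d)\in J\times\Dp$.
\end{corollary}

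The weight $w^{twfe}$ meets this condition on any interval where the dose has a positive density.

\section{Extensions}

\subsection{Selection on Marginal Gains}

Models of dose choice often suggest that higher dose groups have larger marginal effects. This restricts increments of $\tau$ and falls outside Assumption \ref{a:s}. The identified set is still explicit.

\begin{namedassumption}{MG}[Marginal Gains]\label{a:mg}
For $a<b$, $\tau(b,d)-\tau(a,d)$ is nonnegative and nondecreasing in $d$.
\end{namedassumption}

\begin{theorem}\label{thm:mg}
Let Assumptions \ref{a:design}, \ref{a:pt}, and \ref{a:mg} hold. Let $\Dp=(0,\bar d]$, let $F$ be continuous with $F(t)<1$ for $t<\bar d$, and let $m$ be nondecreasing and absolutely continuous with $m(0+)=0$. Let $R$ be nondecreasing and absolutely continuous with $R(0)=0$.
\begin{itemize}
\item[(a)] $R$ belongs to the identified set for $ATT(\cdot)$ if and only if, for all $x\in[0,\bar d]$,
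\begin{equation}\label{eq:mg}
R(x)\ge\int_0^x\bar Fm'\qquad\text{and}\qquad
R(\bar d)-R(x)\le\int_x^{\bar d}\big(\bar Fm'+F\min\{R',m'\}\big).
\end{equation}
\item[(b)] If $w\ge0$ is bounded and $w/\bar F$ is nondecreasing on $(0,\bar d)$, the largest value of $\theta_w$ over these curves is $\int wm'$.
\end{itemize}
\end{theorem}

The ratio $w^{twfe}(t)/\bar F(t)$ is proportional to $\E[D|D\ge t]-\E[D]$, which is nondecreasing. So under Assumption \ref{a:mg}, in contrast with \eqref{eq:mono}, $\beta^{twfe}$ is the sharp upper bound on $\theta_{w^{twfe}}$. Part (b) also applies to $ATT^{\glob}$, and to $ACRT^{\glob}$ when the dose has a bounded density and a nondecreasing hazard rate.

\subsection{Multiple Periods, Covariates, and Sampling Error}

The proofs of Theorems \ref{thm:main} and \ref{thm:summary} treat the set of groups as an abstract probability space. A group can therefore be a combination of dose, covariates, adoption date, and post-treatment period, with any aggregation weights. In staggered designs, Theorem C.1 of CGBS supplies the analog of $m$. The set $\cS$ can then also say that effects grow with exposure or are similar across cohorts.

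The data on effects enter only through $\ell$ and $u$. Given a uniform confidence band for $m$, one can let $\ell(\cdot,d)$ and $u(\cdot,d)$ be the extreme curves that vanish at zero and meet the band at $d$. For a given $F$, the resulting set of curves contains $\Theta$ whenever the band covers $m$. We do not develop inference that also accounts for estimating $F$.

\subsection{Limits of the Reduction}

Two examples show that Theorem \ref{thm:main}(b) can fail without the structure in Assumption \ref{a:r}. Each has two equally likely dose groups and a large $M$.

\emph{The invariance condition cannot be dropped.} Let $m(3)=1$ and $m(4)=2$. Pair slopes in $[0,1]$ with proportional selection for $\Gamma=2$, which is not shift invariant. One admissible surface gives both groups the curve $(a-2)^+$. Another gives group 4 the curve $\min\{(a-1)^+,2\}$ and group 3 half of it. Averaging group 3's curve from the first with group 4's from the second gives $2R(3)-R(2)=5/2$. But any admissible surface has $t=\tau(3,4)\le2$, $\tau(2,4)\ge t-1$, and $\tau(2,3)\ge(t-1)/2$. Hence $2R(3)-R(2)\le1+t-\frac34(t-1)\le9/4$.

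\emph{Restrictions involving three doses are not covered.} Let $m(2)=2$ and $m(3)=3$. Assume monotone selection and concave, nondecreasing curves for each group. The surfaces $\tau(a,d)=a$ and $\tau(a,d)=d\min\{a,1\}$ are admissible. Averaging group 3's curve from the first with group 2's from the second gives $3R(2)-R(1)=9/2$. But any admissible surface has $x=\tau(1,2)\le2$, $x'=\tau(1,3)\ge x$, and $\tau(2,3)\ge(x'+3)/2$. Hence $3R(2)-R(1)\ge(21-2x+x')/4\ge19/4$. We leave open the identified set for the whole curve under group-level concavity.

\appendix
\section{Proofs of Main Results}\label{app}

Write $L_a=L(a,\cdot)$, and similarly $U_a$, $\ell_a$, and $u_a$. Let $\cS_0$ be the set of measurable members of $\cS$, and let $\nu$ be the product of $F$ and Lebesgue measure. We enlarge $\cI$ so that it contains every $(a,a,\mathrm{id})$, and contains $(a,c,\Psi'\circ\Psi)$ whenever it contains $(a,b,\Psi)$ and $(b,c,\Psi')$. This leaves $\cR$ unchanged and preserves Assumption \ref{a:r}(a). For fixed $(a,b)$, the coefficients $(\gamma,\rho)$ that occur have a countable dense subset. Hence only countably many inequalities per pair of doses need to be checked.

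\subsection*{Proof of the existence claim and Theorem \ref{thm:main}(a)}

\begin{proof}
An admissible $\tau$ satisfies $\ell\le\tau\le u$ and has sections in $\cS$, so $L\le\tau\le U$ by \eqref{eq:env}. Conversely, suppose that $L\le U$. Then $\ell\le L\le U\le u$, so $L$ and $U$ satisfy \eqref{eq:data} and are bounded by $M$. Let $(a,b,\Psi)\in\cI$. The function $\Psi^{-1}(U_b)$ belongs to $\cS$ and is at most $\Psi^{-1}(u_b)\le u_a$, so it is at most $U_a$. The function $\Psi(L_a)$ belongs to $\cS$ and is at least $\Psi(\ell_a)\ge\ell_b$, so it is at least $L_b$. Thus $L$ and $U$ are admissible.

Every admissible $\tau$ has $\tau(\cdot,d)\in K_d$. Given $\phi\in K_d$, the surface with sections $L_a\vee(U_a\wedge\phi(a))$ is admissible, because $\cS$ contains the constants and both $\cS$ and $\cR$ are lattices. Its curve for group $d$ is $\phi$.
\end{proof}

\subsection*{Three lemmas}

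From here on, $L\le U$. The first lemma provides a way to move a function toward $\cS$ without changing its mean or disturbing inequalities. Its statements hold almost everywhere.

\begin{lemma}\label{lem:T}
There is a map $T:L^\infty(F)\to L^\infty(F)$ such that:
\begin{itemize}
\item[(i)] $\Ep[Tf]=\Ep[f]$, and $f\le f'$ implies $Tf\le Tf'$;
\item[(ii)] $Tg=g$ for $g\in\cS_0$;
\item[(iii)] $T(\gamma f+\rho)=\gamma Tf+\rho$ whenever $\gamma>0$ and $\gamma\cS+\rho=\cS$;
\item[(iv)] $\Ep[(Tf)^2]\le\Ep[f^2]$, and equality implies that $Tf$ equals a member of $\cS_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an interval $J=[j_0,j_1]$ with $j_0<j_1$. For $f$ with values in $J$, define $h_f(d,y)=\one\{y<f(d)\}$ on $\Dp\times J$. Let $\cL_J$ consist of the subsets of $\Dp\times J$ that agree, up to a $\nu$-null set, with $\{y<g(d)\}$ for some $J$-valued $g\in\cS_0$. Graphs are $\nu$-null. So, by Assumption \ref{a:s}, $\cL_J$ contains the empty set and the whole space and is closed under countable unions and intersections. Define
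\[
\cC_J=\{p\in L^2(\Dp\times J,\nu):\{p>t\}\in\cL_J\text{ for all }t\in\mathbb R\}.
\]
This set is closed under positive scaling, maxima, and minima. It is closed under sums, because $\{p+p'>t\}=\bigcup_{q\in\mathbb Q}\{p>q\}\cap\{p'>t-q\}$. It is closed in $L^2$, because if $p_n\to p$ almost everywhere, then $\{p>t\}=\bigcup_{k,N}\bigcap_{n\ge N}\{p_n>t+1/k\}$ up to a null set. It contains the constants and, since $\cS$ contains the constants, the function $-y$.

Let $\Pi_J$ be the projection onto this closed convex cone. Then $\int(h-\Pi_Jh)p\,d\nu\le0$ for all $p\in\cC_J$. Taking $p=\pm1$ and $p=-y$ gives
\begin{equation}\label{eq:proj}
\int\Pi_Jh\,d\nu=\int h\,d\nu,\qquad\int y\,\Pi_Jh\,d\nu\le\int y\,h\,d\nu .
\end{equation}
The projection also preserves order. Indeed, let $h\le h'$, $p=\Pi_Jh$, and $p'=\Pi_Jh'$. Pointwise,
\[
(h-p\wedge p')^2+(h'-p\vee p')^2\le(h-p)^2+(h'-p')^2 .
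\]
Integrating and using uniqueness of projections gives $p=p\wedge p'$. In particular, $0\le\Pi_Jh_f\le1$. Set
\[
Tf(d)=j_0+\int_J\Pi_Jh_f(d,y)\,dy .
\]

This definition does not depend on $J$. To see this, let $J\subseteq J'$. On $\Dp\times J'$ we have $h_{j_0}\le h_f\le h_{j_1}$, and both bounds belong to $\cC_{J'}$. So $\Pi_{J'}h_f$ lies between them as well. The members of $\cC_{J'}$ between these bounds are exactly the $[0,1]$-valued members of $\cC_J$, extended by one below $J$ and by zero above $J$. Hence $\Pi_{J'}h_f$ is this extension of $\Pi_Jh_f$, and both give the same $Tf$.

Property (i) follows from \eqref{eq:proj} and order preservation. Property (ii) holds because $h_g\in\cC_J$. For (iii), the change of variables $y\mapsto\gamma y+\rho$ carries $\cC_J$ onto $\cC_{\gamma J+\rho}$, carries $h_f$ to $h_{\gamma f+\rho}$, and multiplies $\nu$ by a constant. It therefore commutes with projection.

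For (iv), let $p=\Pi_Jh_f$. Since $\int_J(p-h_{Tf})\,dy=0$,
\[
\int_Jy\,(p-h_{Tf})\,dy=\int_J(y-Tf)(p-h_{Tf})\,dy\ge0,
\]
where the last integrand is nonnegative because $0\le p\le1$. With \eqref{eq:proj}, this gives
\[
\tfrac12\big(\Ep[(Tf)^2]-j_0^2\big)=\int y\,h_{Tf}\,d\nu\le\int y\,p\,d\nu\le\int y\,h_f\,d\nu=\tfrac12\big(\Ep[f^2]-j_0^2\big).
\]
Equality forces $p=h_{Tf}$ almost everywhere. Then $\{y<Tf(d)\}$ agrees with $\{p>1/2\}\in\cL_J$ up to a null set, so $Tf$ equals a member of $\cS_0$ almost everywhere.
\end{proof}

For a finite or countable set of doses $Q$, let $K_d(Q)$ be the set of $v\in\mathbb R^Q$ such that $L(q,d)\le v_q\le U(q,d)$ for $q\in Q$, and $v_b\le\Psi(v_a)$ for all $(a,b,\Psi)\in\cI$ with $a,b\in Q$. A \emph{selection on $Q$} is a family $(\sigma_q)_{q\in Q}$ of measurable functions with $(\sigma_q(d))_{q\in Q}\in K_d(Q)$ for almost every $d$.

\begin{lemma}\label{lem:ext}
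$K_d(Q)$ is the set of restrictions to $Q$ of curves in $K_d$. If $(g_q)$ is a selection on $Q$ with every $g_q\in\cS_0$, then some admissible $\tau$ satisfies $\tau(q,\cdot)=g_q$ almost everywhere for all $q\in Q$.
\end{lemma}

\begin{proof}
For any $v\in\mathbb R^Q$, let $V(b)=\inf\{\Psi(v_q):q\in Q,\ (q,b,\Psi)\in\cI\}$, where here $\inf\emptyset=\infty$, and set
\begin{equation}\label{eq:ext}
\phi(b)=L(b,d)\vee\big(U(b,d)\wedge V(b)\big).
\end{equation}
Because $\cI$ is closed under composition, $V$ satisfies all the inequalities in $\cI$. So do $L(\cdot,d)$ and $U(\cdot,d)$, and hence $\phi\in K_d$. If $v\in K_d(Q)$, then $\phi=V=v$ on $Q$. The reverse inclusion is immediate, which proves the first claim.

For the second, apply \eqref{eq:ext} with $v=(g_q(d))$ at every $d$, including the exceptional ones. The resulting surface has all its curves in the sets $K_d$ and has the required values on $Q$. Its section at $b$ is the infimum of $U_b$ and countably many functions $L_b\vee(U_b\wedge\Psi(g_q))$. These are uniformly bounded members of $\cS_0$, so the section belongs to $\cS_0$.
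\end{proof}

\begin{lemma}\label{lem:red}
(i) Let $Q$ be finite or countable and $R:Q\to\mathbb R$. Suppose that every finite subset of $Q$ has a selection with $\Ep[\sigma_q]=R(q)$. Then some member of $\Theta$ agrees with $R$ on $Q$.

(ii) If $R:[0,\bar d]\to\mathbb R$ and every finite set of doses has such a selection, then $R\in\Theta$.
\end{lemma}

\begin{proof}
(i) Enumerate $Q=\{q_1,q_2,\dots\}$, and consider the Hilbert space of families $(\sigma_q)$ with squared norm $\sum_k2^{-k}\Ep[\sigma_{q_k}^2]$. Let $C_n$ consist of the families bounded by $M$ whose first $n$ coordinates form a selection with the required means. The sets $C_n$ are nonempty, bounded, closed, convex, and decreasing. By weak compactness their intersection $C$ is nonempty. Let $\sigma$ be the element of $C$ with the least norm.

The family $(T\sigma_q)$ also belongs to $C$. It has the same means, by Lemma \ref{lem:T}(i). It satisfies $L_q\le T\sigma_q\le U_q$, by (i) and (ii). It satisfies $T\sigma_b\le T\Psi(\sigma_a)=\Psi(T\sigma_a)$, by (i) and (iii). Minimality of $\sigma$ now forces equality in Lemma \ref{lem:T}(iv) for every $q$. Thus each $T\sigma_q$ equals some $g_q\in\cS_0$ almost everywhere, and Lemma \ref{lem:ext} applies.

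(ii) Suppose that the original $\cI$ is empty. For each $a$, apply (i) with $Q=\{a\}$ and keep the section at $a$ of the resulting surface. These sections form an admissible surface with mean $R$.

Otherwise, selections on two doses and Lemma \ref{lem:ext} show that $R$ is bounded and that $R(b)-R(a)\ge-\omega(b-a)$ for $a<b$. This inequality forces each one-sided lower limit of $R$ to equal the corresponding upper limit. So $R$ has one-sided limits everywhere, and hence at most countably many discontinuities. Let $Q$ consist of these points, the rationals in $[0,\bar d]$, and $\bar d$. By (i), some $\tilde R\in\Theta$ agrees with $R$ on $Q$. For $a\notin Q$ and $q<a<q'$ in $Q$,
\[
R(q)-\omega(a-q)\le\tilde R(a)\le R(q')+\omega(q'-a).
\]
Letting $q,q'\to a$ gives $\tilde R(a)=R(a)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}(b) and (c)}

\begin{proof}
For part (b), each member of $\Theta$ is an average of the stated form by part (a), and each such average satisfies \eqref{eq:support}. It remains to show that \eqref{eq:support} implies $R\in\Theta$, and that the bounds are attained.

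Fix a finite $Q$. The selections on $Q$ form a nonempty, convex, weakly compact subset of $L^2$. Their mean vectors therefore form a compact convex set $A\subseteq\mathbb R^Q$. The set $K_d(Q)$ is the intersection of a fixed closed set with a box whose corners are measurable in $d$. It is thus a measurable correspondence with nonempty compact values. A continuous function can be maximized over such a correspondence by a measurable selection \citep[Theorem 18.19]{ab}. By Lemma \ref{lem:ext}, the right side of \eqref{eq:support} is therefore $\max_{x\in A}c\cdot x$. So \eqref{eq:support} implies $(R(q))_{q\in Q}\in A$, and Lemma \ref{lem:red}(ii) gives $R\in\Theta$. Applying Lemma \ref{lem:red}(i) to a maximizing $x\in A$ shows attainment.

For part (c), necessity follows from $\tau(b,d)\le U(b,d)$ and $\tau(b,d)-\tau(a,d)\ge(L(b,d)-U(a,d))^+$. For sufficiency, fix $0=a_0<\dots<a_n$, and index $L$, $U$, and $R$ by $j$ in place of $a_j$. By Lemma \ref{lem:red}(ii), it is enough to find a selection with means $R_j$. Put $L_{n+1}=M$. For $p\in[0,n+1]$, let $\Lambda_p$ interpolate $0=L_0\le\dots\le L_{n+1}$ linearly. We construct $0=\sigma_0\le\dots\le\sigma_n$ such that
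\begin{equation}\label{eq:inv}
\sigma_k\le U_k,\qquad\Ep[\sigma_k]=R_k,\qquad\Ep[\sigma_k\vee L_j]\le R_j\quad\text{for }k\le j\le n.
\end{equation}
The last condition with $j=k$ gives $\sigma_k\ge L_k$ almost everywhere, so this is the desired selection.

For $k=0$, \eqref{eq:inv} follows from $R_0=0$ and \eqref{eq:pair} with $a=0$. Given $\sigma_{k-1}$, consider $\sigma_{k-1}\vee(U_k\wedge\Lambda_p)$. Its mean is continuous in $p$. It equals $R_{k-1}\le R_k$ at $p=0$, and $\Ep[U_k]\ge R_k$ at $p=n+1$. Choose $p$ so that the mean is $R_k$, and call the resulting function $\sigma_k$. Then $\sigma_{k-1}\le\sigma_k\le U_k$. Now let $k\le j\le n$. If $p\le j$, then $\sigma_k\vee L_j=\sigma_{k-1}\vee L_j$, whose mean is at most $R_j$ by induction. If $p>j$, then $\sigma_k\ge U_k\wedge L_j$, and
\[
\Ep[\sigma_k\vee L_j]=R_k+\Ep[(L_j-\sigma_k)^+]\le R_k+\Ep[(L_j-U_k)^+]\le R_j,
\]
where the last inequality holds by \eqref{eq:pair} if $j>k$ and by $L_k\le U_k$ if $j=k$.
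\end{proof}

\subsection*{Proof of Corollary \ref{cor:local}}

\begin{proof}
Let $a=d+h$ with $h>0$ small, and let $G(t)=m(t)+r(a-t)+s(d-t)$. Because an admissible surface exists, $m(t')\le m(t)+r(t'-t)+s(t'-t)$ for all $t,t'$, and $m(d)\le\bar rd$. Hence $G(t)\ge G(d)$ for $t<d$, $G(t)\ge G(a)$ for $t>a$, and $\bar ra\ge G(d)$. Also $G(d)<M$ for small $h$. So \eqref{eq:explicit} gives
\[
U(d+h,d)=\inf_{t\in[d,d+h]}G(t)=m(d)+h\min_{\lambda\in[0,1]}\big\{\lambda(m'(d)-\underline s)+(1-\lambda)\bar r\big\}+o(h).
\]
The right derivative of $U(\cdot,d)$ at $d$ is therefore the stated upper endpoint. Reversing signs gives the lower endpoint from $L$. The result follows because $L$ and $U$ are admissible, every curve in $K_d$ lies between them and equals $m(d)$ at $d$, and $K_d$ is convex.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:summary}}

\begin{proof}
The values form an interval because $\Theta$ is convex.

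For part (a), let $\tau$ be admissible with absolutely continuous mean $R$. Define subsets of $\Dp\times[0,\infty)$ by
\[
B_L=\{y<L(\bar d,d)\},\qquad B_\tau=\{y<\tau(\bar d,d)\},\qquad B_U=\{y<U(\bar d-,d)\}.
\]
On $B_\tau$, let $\psi(d,y)=\inf\{a:\tau(a,d)>y\}$. This function is measurable by monotonicity, and it takes values in $W(d,y)$. Since $\{\psi<a\}\subseteq\{y<\tau(a,d)\}\subseteq\{\psi\le a\}$ and $R$ is continuous, the image of $\nu$ under $\psi$ is $R'(a)\,da$. Thus $\theta_w=\int_{B_\tau}w(\psi)\,d\nu$. Moreover, $\nu$-almost everywhere, $\psi$ is a Lebesgue point of $w$ in $(0,\bar d)$. At such points $\underline w\le w(\psi)\le\overline w$. It also follows that $B_L\subseteq B_\tau\subseteq B_U$ up to null sets. Since $w\ge0$, the bounds are valid.

To approach the upper bound, keep $\tau$ fixed and take $(d,y)\in B_U$. If $W(d,y)$ has positive length, let $G_k(\cdot;d,y)$ be the distribution function of the density on $W(d,y)$ proportional to $e^{kw}$. If $W(d,y)$ is a point, that point is below $\bar d$, so $(d,y)\in B_L\subseteq B_\tau$. In this case let $G_k(a;d,y)=\one\{y<\tau(a,d)\}$. In both cases,
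\[
\one\{y<L(a,d)\}\le G_k(a;d,y)\le\one\{y<U(a,d)\}.
\]
Because $B_L\subseteq B_U$ up to a null set, the curve $\sigma_k(a,d)=\int_0^{U(\bar d-,d)}G_k(a;d,y)\,dy$ belongs to $K_d$ for almost every $d$. Its mean $R_k$ belongs to $\Theta$ by Theorem \ref{thm:main}(b). The measure $dR_k$ is a mixture of absolutely continuous measures plus a part dominated by $dR$, so it is absolutely continuous. As $k\to\infty$, the mean of $w$ under the density proportional to $e^{kw}$ tends to its essential supremum. Dominated convergence gives $\int w\,dR_k\to\int_{B_U}\overline w\,d\nu$. The lower bound follows in the same way, with $B_L$ and $e^{-kw}$.

For part (b), first let $w=w_j$ on $(a_{j-1},a_j]$ and $Q=\{a_0,\dots,a_n\}$. By Theorem \ref{thm:main}(b) and Lemma \ref{lem:ext},
\[
\overline\theta_w=\Ep\Big[\max_{v\in K_D(Q)}\sum_jw_j(v_j-v_{j-1})\Big].
\]
The polytope $K_d(Q)$ is defined by $v_0=0$ and by bounds on each $v_j$ and each $v_j-v_{j-1}$. The direction $x$ of an edge spans the solutions of a system of equations of the forms $x_j=0$ and $x_j=x_{j-1}$. It is therefore proportional to the indicator of a block of consecutive positive indices. Along an edge, the objective thus changes at a rate $\pm(w_i-w_j)$ or $\pm w_i$. A vertex is optimal exactly when these rates are nonpositive on all edges leaving it. This property persists when $w$ is replaced by $\one\{w>z\}$ for any $z\ge0$. One vertex is therefore optimal for $w$ and for all its level sets, and integrating over $z$ gives the formula. The same argument applies to minimization.

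Every curve in $\Theta$ has slope at most $\max\{\bar r,-\underline r\}$ in absolute value. Hence both sides of the formula are Lipschitz in $w$ for the $L^1$ norm. This extends it to all $w$ and justifies the approximation of Borel sets.

Finally, fix $d$ and $N$. For $v\in[L(a_j,d),U(a_j,d)]$, let $V_j(v)$ be the largest feasible value of $\sum_{i\in N,\,i>j}(v_i-v_{i-1})$ given $v_j=v$. We claim that $V_j$ is nonincreasing and $V_j+\mathrm{id}$ is nondecreasing. This holds for $V_n=0$. If it holds at $j$, then it is optimal to choose $v_j$ as large as possible when $j\in N$, and as small as possible otherwise. These choices are the two cases in the theorem. They are feasible because $L$ and $U$ obey the bounds on slopes. Each is a nondecreasing, $1$-Lipschitz function $g$ of $v_{j-1}$. In the first case $V_{j-1}+\mathrm{id}=(V_j+\mathrm{id})\circ g$, and in the second $V_{j-1}=V_j\circ g$. Either identity gives the claim at $j-1$. For minimization, the same induction applies with the choices exchanged.
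\end{proof}

\subsection*{Proof of Corollary \ref{cor:point}}

\begin{proof}
In the notation of the previous proof,
\[
\overline\theta_w-\underline\theta_w=\int_{B_L}(\overline w-\underline w)\,d\nu+\int_{B_U\setminus B_L}\overline w\,d\nu .
\]
If this vanishes, then for $\nu$-almost every $(d,y)\in B_U$, the weight $w$ is almost everywhere constant on $W(d,y)$. So $W(d,y)\cap J$ has length zero. By Fubini's theorem, the integral of this length over $B_U$ equals $\int_J\Ep[U(a,D)-L(a,D)]\,da$. Hence $L=U$ almost everywhere on $J\times\Dp$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:mg}}

\begin{proof}
Set $m(0)=0$. We start with necessity in part (a). Assumption \ref{a:mg} makes $\tau$ nondecreasing in both arguments. Thus $\tau(x,d)\ge m(x\wedge d)$, and taking means gives the first inequality in \eqref{eq:mg}.

For the second, take a partition $x=t_0<\dots<t_n=\bar d$ and let $\delta_k(d)=\tau(t_k,d)-\tau(t_{k-1},d)$. This function is nondecreasing, has mean $R(t_k)-R(t_{k-1})$, and satisfies $\delta_k(t_k)\le m(t_k)-m(t_{k-1})$. Therefore
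\[
\Ep[\delta_k(D)\one\{D\le t_k\}]\le F(t_k)\min\{R(t_k)-R(t_{k-1}),\ m(t_k)-m(t_{k-1})\}.
\]
In addition, $\sum_k\delta_k(d)\one\{d>t_k\}\le(m(d)-m(x))^+$, and the right side has mean $\int_x^{\bar d}\bar Fm'$. Add these bounds and let the mesh tend to zero. The difference quotients of $R$ and $m$ converge in $L^1$, and $F$ is uniformly continuous. This gives the second inequality.

For sufficiency, let $G(x)=\int_x^{\bar d}(R'-\bar Fm')$. Then \eqref{eq:mg} says that $G(x)\le G(0)$ and $G(x)\le\int_x^{\bar d}F\min\{R',m'\}$ for all $x$. In particular, $G(0)\ge G(\bar d)=0$. So we can choose $x_0$ such that $g=\min\{R',m'\}\one_{[x_0,\bar d]}$ satisfies $\int Fg=G(0)$. The nonnegative functions $p=R'-g$ and $q=\bar F(m'-g)$ then satisfy
\[
\int_x^{\bar d}(p-q)=G(x)-\int_x^{\bar d}Fg\le0,
\]
with equality at $x=0$. The quantile coupling therefore gives a finite measure $\pi$ on $\{(z,t):z\le t\}$ with marginal densities $p$ and $q$. Define
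\[
\tau(a,d)=\int_0^ag+\int\frac{\one\{z\le a,\ t\le d\}}{\bar F(t)}\,d\pi(z,t).
\]
This surface satisfies Assumption \ref{a:mg} and $\tau(0,d)=0$. Since $z\le t$, we have $\tau(d,d)=\int_0^dg+\int_0^dq/\bar F=m(d)$. Its mean is $\int_0^ag+\int_0^ap=R(a)$, which proves part (a).

For part (b), let $R$ satisfy \eqref{eq:mg} and take $g$ and $\pi$ as above. For $0<z\le t<\bar d$, we have $w(z)\le w(z)/\bar F(z)\le w(t)/\bar F(t)$. Hence
\[
\theta_w=\int wg+\int w(z)\,d\pi\le\int wg+\int\frac{w(t)}{\bar F(t)}\,d\pi=\int wm' .
\]
The surface $\tau(a,d)=m(a)$ attains the bound.
\end{proof}

\end{document}
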